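\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Alexander duality in subdivisions of arbitrary polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Krow}{K_{\rm row}}
\newcommand{\Kcol}{K_{\rm col}}

\begin{document}

\begin{abstract}
We determine the acyclic oriented matroids for which the Alexander dual of every triangulation is a triangulation, and we characterize Lawrence polytopes by the duals of their subdivisions. This turns the duality theorem of Santos and Sturmfels into a classification. We also construct dual pairs of triangulated polytopes outside their families, and we disprove a conjecture of Fl{\o}ystad and Vatne on the size of dual pairs.
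\end{abstract}

\maketitle

\section{\bf Introduction}

In this paper we ask which polytopes have subdivisions that survive Alexander duality. The \emph{Alexander dual} of a simplicial complex $K$ on a ground set $E$ is $K^\vee=\{E\setminus\sigma:\sigma\notin K\}$. Elements of $E$ need not be vertices. We call the complement of a facet a \emph{cofacet}, so the cofacets of $K^\vee$ are the minimal nonfaces of $K$. A subdivision is identified with the simplicial complex generated by its maximal cells.

A \emph{Lawrence matroid polytope} is an oriented matroid whose dual arises from an oriented matroid $\N_0$ by replacing each element $i$ with two opposite elements $x_i,y_i$. It is a \emph{uniform Lawrence matroid polytope} if $\N_0$ is uniform. For an oriented matroid $\M$ on $[n]\cup\{f\}$, let $\Delta(\M,f)$ be the complex with cofacets
\[
\{x_i: i\in C^+\cap[n]\}\,\cup\,\{y_i:i\in C^-\},
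\qquad C \text{ a cocircuit with } f\in C^+ .
\]
These complexes are exactly the subdivisions of Lawrence matroid polytopes, and they are all lifting subdivisions \cite[Theorem 4.14]{Santos}. Santos and Sturmfels \cite{SS} proved
\begin{equation}\label{eq:SS}
\Delta(\M,f)^\vee\;=\;\Delta({}_{-f}\M^*,f),
\end{equation}
where ${}_{-f}\M^*$ is $\M^*$ reoriented at $f$. Their main theorem follows: Alexander duality preserves the triangulations of uniform Lawrence matroid polytopes, the subdivisions of all Lawrence matroid polytopes, and the regular members of both families.

Our first result says that, in the uniform case, the oriented matroid axioms are themselves a consequence of this duality.

\begin{theorem}\label{thm1}
Let $K$ be a simplicial complex on $\{x_1,\dots,x_n,y_1,\dots,y_n\}$ that is neither void nor the full simplex. Then $K=\Delta(\M,f)$ for a uniform oriented matroid $\M$ if and only if
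\begin{enumerate}
\item every facet of $K$ and of $K^\vee$ meets every pair $\{x_i,y_i\}$,
\item $K$ and $K^\vee$ are pure, with $\dim K+\dim K^\vee=3n-3$, and
\item no ridge of $K$ or of $K^\vee$ lies in three facets.
\end{enumerate}
\end{theorem}

In our main result no pairing of the vertices is given in advance. A coloop only adds a cone point to a subdivision and to its dual, so we exclude coloops.

\begin{theorem}\label{thm2}
Let $\M$ be an acyclic oriented matroid of rank $r$ on $m\ge1$ elements, without coloops.
\begin{enumerate}
\item The Alexander dual of every triangulation of $\M$ is a triangulation of some oriented matroid if and only if $\M$ is
\begin{itemize}
\item[(a)] a uniform Lawrence matroid polytope, or
\item[(b)] the cyclic $(2k-2)$-polytope with $2k+1$ vertices, $k\ge2$, or
\item[(c)] a single circuit, or a simplex with repeated vertices.
\end{itemize}
\item The Alexander dual of every lifting triangulation of $\M$ is Cohen--Macaulay if and only if $\M$ is as in {\rm(a)} or {\rm(c)}, or is a neighborly matroid polytope of even dimension.
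\item The Alexander dual of every proper subdivision of $\M$ is a lifting subdivision of some oriented matroid of rank at least $\frac32m-1-r$ if and only if $\M$ is a Lawrence matroid polytope. With ``greater than'' in place of ``at least'', no $\M$ has this property.
\end{enumerate}
In each part, the ``only if'' direction needs the hypothesis just for the placing triangulations of $\M$.
\end{theorem}

Placing triangulations are regular in every realization, so Theorem~\ref{thm2} supplies a converse for each of the four families of \cite{SS}. Part (2) also lists the point configurations all of whose regular triangulations have Stanley--Reisner ideals with a linear resolution.

Theorem~\ref{thm2} concerns all triangulations of a polytope at once. For individual triangulations the duality reaches beyond Lawrence polytopes. Let $\Gamma$ be a triangulation of $\Delta^{c-1}\times\Delta^{k-1}$, whose vertex set is the grid $[c]\times[k]$. A \emph{row tope} is a face of $\Gamma$ with exactly one element in each row, and a \emph{column tope} is defined likewise. Let $\Krow(\Gamma)$ and $\Kcol(\Gamma)$ be the complexes having these sets as cofacets.

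\begin{theorem}\label{thm3}
Let $c,k\ge2$.
\begin{enumerate}
\item $\Krow(\Gamma)$ and $\Kcol(\Gamma)$ are Alexander dual.
\item Both are lifting triangulations of uniform oriented matroids, which are matroid polytopes unless $c=k=2$. If $\Gamma$ is regular, the oriented matroids can be taken realizable and the triangulations regular.
\item If $(c-2)(k-2)>2$, then neither complex, nor any iterated cone over it, is a subdivision of a Lawrence matroid polytope.
\end{enumerate}
\end{theorem}

This gives two new families of triangulations closed under Alexander duality, one of them regular. We do not classify all individual dual pairs.

Section~\ref{sec2} contains the proof of Theorem~\ref{thm1}. Section~\ref{sec3} treats small corank, and Section~\ref{sec4} deduces Theorem~\ref{thm2}. Theorem~\ref{thm3} is proved in Section~\ref{sec5}. In Section~\ref{sec6} we find the largest possible size of a dual pair of Cohen--Macaulay complexes. It exceeds the value conjectured by Fl{\o}ystad and Vatne \cite{FV}.

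The topological results of \cite{SS} were extended by Capitelli and Minian \cite{CM}, but we know of no earlier converse to its main theorem. The closest result is the characterization of Lawrence polytopes by the codimension of their interior faces, due to Nill and Padrol \cite{NP}. Lawrence polytopes and even-dimensional neighborly polytopes also occur together in Bayer's work on weakly neighborly polytopes \cite{Bayer}. The topes of $\Gamma$ are those of a tropical oriented matroid \cite{AD}. Their ideals are studied in \cite{DJS,ADS} and are related to polarizations of Artinian ideals, which define balls by \cite{FGM}. Part (1) of Theorem~\ref{thm3} appears in \cite{FV} for the staircase triangulation, and for regular $\Gamma$ it is a form of the duality for mean payoff games (see \cite{AGG}). The new content of that theorem is that these balls triangulate polytopes.

\section{Dual Pseudomanifolds are Oriented Matroids}\label{sec2}

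A set is a nonface of $K$ exactly when it meets every cofacet. We combine this with the Sauer--Shelah lemma, which was applied to pseudo-hyperplane arrangements by G\"artner and Welzl \cite{GW}. The case we need says: if $Z\subseteq\{+,-\}^U$ omits a sign pattern on every two coordinates, then $|Z|\le|U|+1$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $\M$ is uniform, both sides of \eqref{eq:SS} are triangulations, and (1)--(3) follow.

Conversely, let the cofacets of $K$ have size $c$ and the minimal nonfaces size $k$. By (2), $c+k=n+1$. By (1), all these sets can be read as sign vectors on $[n]$, with $x_i$ meaning $+$ and $y_i$ meaning $-$. Each minimal nonface agrees with each cofacet in some nonzero coordinate.

If $S\subseteq[n]$ has size $k$, then $\{x_i,y_i:i\in S\}$ meets every cofacet, because $n-k<c$. So some minimal nonface $A_S$ has support $S$. By symmetry, each $c$-set $S'$ is the support of a cofacet $B_{S'}$. When $S\cap S'=\{i\}$, the vectors $A_S$ and $B_{S'}$ must agree at $i$. Hence $A_S$ and $B_{S'}$ are unique.

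Now let $U\subseteq[n]$ have size $k+1$. For $j\in U$, regard $A_{U\setminus j}$ as an edge of the cube $\{+,-\}^U$ in direction $j$. These $k+1$ edges have distinct directions, so they form a forest. Let $Z$ be its set of nodes. For distinct $i,j\in U$, every node agrees at $i$ or at $j$ with the cofacet supported on $([n]\setminus U)\cup\{i,j\}$. Thus $Z$ omits a pattern on $\{i,j\}$. It follows that $|Z|\le k+2$, and the forest is a tree. Each node is the complement of a ridge of $K^\vee$, so it has degree at most two by (3). The tree is therefore a path using each direction once, and its ends are opposite sign vectors $\pm C_U$. Each of $\pm C_U$ contains a minimal nonface. In the same way, every $(c+1)$-set $U'$ supports opposite sign vectors $\pm D_{U'}$, each containing a cofacet.

Consider the uniform matroid of rank $k$ on $[n]\cup\{f\}$. Sign its circuits as $\pm(A_S,-)$ and $\pm(C_U,0)$, and its cocircuits as $\pm(B_{S'},+)$ and $\pm(D_{U'},0)$, where the last coordinate is $f$. We claim that any signed circuit $X$ and signed cocircuit $Y$ agree in a nonzero coordinate. If they do not agree at $f$ with a nonzero sign, then, after possibly negating both, $X_f\le0\le Y_f$. Now $X$ contains a minimal nonface and $Y$ contains a cofacet, which proves the claim.

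Applying the claim to $X,Y$ and to $X,-Y$ shows that $X$ and $Y$ are orthogonal. Orthogonal signatures of the circuits and cocircuits of a matroid define an oriented matroid $\M$ \cite[Theorem 3.4.3]{OMbook}, and $K=\Delta(\M,f)$ by construction.
\end{proof}

\section{Placing Triangulations in Corank Two and Three}\label{sec3}

We use the following facts from \cite[Chapters 2 and 4]{Santos} and \cite[Chapter 9]{OMbook}. The facets of a triangulation of an oriented matroid $\M$ are bases, and they are connected through ridges. A ridge lies in one facet if some positive cocircuit vanishes on it, and in two facets otherwise. A triangulation restricts to one of each face of $\M$, and its links are triangulations of contractions of $\M$.

Let $E$ be the ground set of $\M$, and extend $\M^*$ by an element $p$. The sets $B\subseteq E$ for which $(B,\{p\})$ is a circuit of the extension, if there are any, are the cofacets of a subdivision of $\M$. These are the \emph{lifting subdivisions}, and realizable extensions give the regular ones. A lifting triangulation is a ball or a sphere, and it is a ball if $\M$ is acyclic.

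The \emph{placing triangulation} $T$ for a linear order on $E$ is the lifting triangulation given by the positive lexicographic extension of $\M^*$ in the reverse order. Explicitly:
\begin{quote}
A set is a nonface of $T$ if and only if it contains $C^+$ for some circuit $C$ of $\M$ whose last element lies in $C^+$.
\end{quote}
So if $W$ is an initial segment, the induced subcomplex $T|_W$ is the placing triangulation of $\M|_W$.

Call $\M$ \emph{tame} if, in every placing triangulation of every restriction of $\M$, the minimal nonfaces have equal size and are connected by exchanges of single elements. Tameness passes to restrictions. The Alexander dual of $T|_W$ on $W$ is the link of $E\setminus W$ in $T^\vee$. Hence $\M$ is tame if $T^\vee$ is a triangulation for all placing $T$, and also if $T^\vee$ is Cohen--Macaulay for all placing $T$.

In this section $\M$ is acyclic, has no coloops and has $m$ elements. The \emph{type} of a circuit $C$ is $(|C^+|,|C^-|)$.

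\begin{lemma}\label{lem:two}
If $\M$ is tame of corank two, then all its circuits have the same type $(k,k)$. The parallel classes of $\M^*$ are either all singletons or all pairs of opposite elements.
\end{lemma}

\begin{proof}
Realize $\M^*$ by nonzero vectors that positively span the plane. The circuits of $\M$ are the partitions cut out by the lines these vectors span.

Suppose that two elements $e,e'$ have the same direction, and place $e$ last. Some circuit avoids $e$, so some minimal nonface avoids $e$. A facet of $T|_{E\setminus e}$ is a basis of $\M$, and adding $e$ to it gives a nonface. So some minimal nonface contains $e$. But every minimal nonface contains both or neither of $e,e'$, so no single exchange leads from the second kind to the first. This contradicts tameness.

We may therefore label the vectors $v_1,\dots,v_m$ counterclockwise, with indices modulo $m$ and consecutive angles strictly between $0$ and $\pi$. Let $L_i$ and $R_i$ be the sets of vectors strictly to the left and to the right of $v_i$. Then $v_{i+1}\in L_i$. Place $v_i$ last and $v_{i+1}$ just before it. The only circuits avoiding $v_i$ are $\pm(L_i,R_i)$, so $L_i$ is a minimal nonface. The set $L_{i-1}$ contains $v_i$, so it is a nonface. Tameness gives $|L_{i-1}|\ge|L_i|$.

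Going around the circle, all $|L_i|$ are equal, and by symmetry so are all $|R_i|$. The two values coincide, because $v_j\in L_i$ if and only if $v_i\in R_j$. Call this value $k$. Each line then contains $m-2k$ vectors, at most one in each direction.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\M$ be tame of corank three, with all circuits of type $(k,k)$ for some $k\ge2$. Then there is $w\in\{1,2\}$ such that all flats of rank one in $\M^*$ have $w$ elements and all flats of rank two have $2w$.
\end{lemma}

\begin{proof}
Call these flats points and lines. Each line has $s=m-2k$ elements. For a point $P$, Lemma~\ref{lem:two} applies to $\M\setminus P$ and gives $|P|\in\{s-1,s-2\}$. By the Sylvester--Gallai theorem for oriented matroids \cite[\S6.1]{OMbook}, some line consists of exactly two points. Thus $s\ge2(s-2)$, and $2\le s\le4$. If $s=2$, all points have size one. If $s=4$, all points have size at least two, hence exactly two.

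Suppose $s=3$. A two-point line then contains a point $P$ of size two. All other points are singletons, and no two of them are collinear with $P$. Deleting $P$ leaves $2k+1\ge5$ points, any two of which span a line with exactly three. This contradicts the Sylvester--Gallai theorem.
\end{proof}

A \emph{neighborly matroid polytope of dimension $2k-2$}, where $k\ge2$, is a uniform oriented matroid of rank $2k-1$ whose circuits all have type $(k,k)$. Any $k-1$ of its elements form a proper face.

\begin{lemma}\label{lem:neighborly}
Let $\M$ be neighborly of dimension $2k-2$ and corank $c\ge1$.
\begin{enumerate}
\item Every lifting triangulation $T$ of $\M$ has $\binom{c+k-1}{k}$ minimal nonfaces, all of size $k$, and $T^\vee$ is Cohen--Macaulay.
\item If $c\ge3$, there is a placing triangulation $T$ such that some ridge of $T^\vee$ lies in three facets.
\end{enumerate}
\end{lemma}

\begin{proof}
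(1) The complex $T$ is a $(2k-2)$-ball, and every set of fewer than $k$ elements is a boundary face. The canonical module of its Stanley--Reisner ring is generated by the interior faces \cite[\S5.7]{BH}, so it vanishes in degrees below $k$. Hence $h_i(T)=0$ for $i>(2k-1)-k$. The Stanley--Reisner ideal also vanishes in degrees below $k$. Its Artinian reduction is therefore the $k$-th power of the maximal ideal in $c$ variables. So the ideal has the stated number of generators and a linear resolution. By the Eagon--Reiner theorem \cite{ER}, the latter is equivalent to $T^\vee$ being Cohen--Macaulay.

(2) We need three minimal nonfaces inside one set of size $k+1$. Passing to an initial segment, assume $c=3$ and $m=2k+2$. Represent $\M^*$ by a simple arrangement of $m$ pseudocircles on the sphere. It has $m(m-1)$ vertices and $m(m-1)+2$ regions. The \emph{level} of a cell with covector $Y$ is $|Y^+|$. All vertices have level $k$, so the regions have levels $k$, $k+1$ and $k+2$. Let $t_j$ count the regions of level $j$. Antipodality gives $t_k=t_{k+2}$.

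Fix an element $e$ and place it last. By (1) for $\M$ and $\M\setminus e$, exactly $\binom{k+2}{2}-(k+1)=\binom{k+1}{2}$ minimal nonfaces contain $e$. Each is the positive part of a vertex, hence of a region of level $k$. Summing over $e$ gives $k\,t_k\ge m\binom{k+1}{2}$, that is, $t_k\ge(k+1)^2$. Since $k\ge2$,
\[
t_{k+1}\;\le\; m(m-1)+2-2(k+1)^2\;=\;2k^2+2k+2\;<\;\tfrac12m(m-1).
\]

Every vertex lies on two edges of level $k$, so there are $m(m-1)$ such edges. Each borders a region of level $k+1$. Hence some region of level $k+1$, with positive part $U$, borders three of them. They lie on distinct pseudocircles $e_1,e_2,e_3\in U$. An endpoint of the $i$-th edge is a circuit of $\M$ that avoids $e_i$ and has positive part $U\setminus e_i$. Place $e_1$ last and $e_2$ just before it. Each of the three circuits then has its last element in its positive part. So the sets $U\setminus e_i$ are nonfaces, and they are minimal by (1).
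\end{proof}

The smallest instance of (2) is a hexagon triangulated with the central triangle $246$. Its non-edges $13$, $15$ and $35$ lie in one triple.

\section{Duality Characterizes Lawrence Polytopes}\label{sec4}

We first pass from small corank to arbitrary corank.

\begin{proposition}\label{prop:tame}
A tame acyclic oriented matroid without coloops is a uniform Lawrence matroid polytope, a neighborly matroid polytope of even dimension, a single circuit, or a simplex with repeated vertices.
\end{proposition}

\begin{proof}
Let $\N=\M^*$ have rank $c$. If $c=1$, then $\M$ is a circuit, so assume $c\ge2$. The letters $H$, $G$ and $F$ denote flats of $\N$ of ranks $c-1$, $c-2$ and $c-3$. Deleting such a flat from $\M$ leaves a tame acyclic oriented matroid without coloops. By basis exchange, any two flats of rank $j\ge1$ are joined by a sequence of such flats in which consecutive ones contain a common flat of rank $j-1$.

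By Lemma~\ref{lem:two}, the circuits of each $\M\setminus G$ have a common type $(k,k)$. By connectivity for $j=c-1$, the value $k$ is the same for all circuits of $\M$. If $k=1$, then $\M$ is a simplex with repeated vertices. Assume $k\ge2$.

Lemma~\ref{lem:two} also shows that, for $G\subset H$, the number $w(G)=|H\setminus G|\in\{1,2\}$ does not depend on $H$. If $c\ge3$, Lemma~\ref{lem:three} applied to $\M\setminus F$ shows that all $G\supset F$ have the same $w(G)$, and that
\begin{equation}\label{eq:w}
|G\setminus F|=w(G).
\end{equation}
By connectivity for $j=c-2$, the number $w=w(G)$ is independent of $G$. This is trivially true for $c=2$. So every cocircuit of every restriction $\N|_H$ has $w$ elements, and $\N|_H$ has no loops.

If $w=1$, every $H$ is independent. Then $\N$ and $\M$ are uniform, and $\M$ is neighborly of dimension $2k-2$.

If $w=2$, the dual of $\N|_H$ has no coloops and only two-element circuits. So $\N|_H$ is a direct sum of circuits. If one of them had three distinct elements $e,e',e''$, then $G=H\setminus\{e',e''\}$ and $F=G\setminus e$ would be flats violating \eqref{eq:w}. Thus every $H$ consists of $c-1$ parallel pairs, and the matroid of $\N$ is a uniform matroid with each element doubled. Given a pair $\{e,e'\}\subseteq H$, put $G=H\setminus\{e,e'\}$. By Lemma~\ref{lem:two}, $e$ and $e'$ are opposite in $\N/G$, hence in $\N$. So $\M$ is a uniform Lawrence matroid polytope.
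\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}, parts (1) and (2)]
Either hypothesis, imposed on placing triangulations, makes $\M$ tame. Proposition~\ref{prop:tame} then gives the list in (2). In part (1), Lemma~\ref{lem:neighborly} rules out neighborly polytopes of corank at least three, and those of corank one are circuits. In corank two we have $m=2k+1$ and $L_i=\{v_{i+1},\dots,v_{i+k}\}$ in the notation of Lemma~\ref{lem:two}. This determines $\M$, which must therefore be the cyclic polytope in (b).

For the converse directions, neighborly polytopes are covered in (2) by Lemma~\ref{lem:neighborly}. It remains to see that in cases (a)--(c) the dual of each triangulation is a lifting triangulation, and so also Cohen--Macaulay. Case (a) is the theorem of Santos and Sturmfels.

In case (c), a triangulation of a circuit has a single minimal nonface, and a triangulation of a simplex with repeated vertices has a single facet. Any nonempty proper subset of the ground set can play either role, and Alexander duality interchanges the two kinds of complexes.

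In case (b) the corank is two, so every triangulation is regular \cite{Lee}. It is given by a vector $p$ in the plane, which after relabeling lies between $v_k$ and $v_{k+1}$. The cofacets are the pairs $\{v_a,v_{k+b}\}$ with $1\le b\le a\le k$. This is the cone with apex $v_{2k+1}$ over $\Krow(\Gamma)$, where $\Gamma$ is the staircase triangulation of $\Delta^1\times\Delta^{k-1}$. Its dual is a regular triangulation by Theorem~\ref{thm3}, whose proof does not use Theorem~\ref{thm2}.
\end{proof}

Part (3) rests on two topological facts. By \cite[Proposition 6]{SS}, the Alexander dual of a proper lifting subdivision in corank $k$ is contractible or homotopy equivalent to a $(k-2)$-sphere. By \cite[Proposition 3.1]{KM}, if no induced subcomplex of a complex has reduced homology over a given field in degrees $\ge d$, then no link has any. The last step below is the argument of Nill and Padrol \cite{NP} in oriented matroid terms.

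\begin{proof}[Proof of Theorem~\ref{thm2}, part (3)]
Let $\M$ be Lawrence, with $m=2n$ and $r=n+d$. A proper subdivision is $\Delta(\widehat\M,f)$, where $\widehat\M$ has rank $d+1$ and $f$ is not a coloop. Then $\widehat\M^*/f$ has rank $n-d-1$. By \eqref{eq:SS}, the dual is a lifting subdivision of a Lawrence matroid polytope of rank $2n-d-1=\frac32m-1-r$.

Now let $\M$ be arbitrary. Suppose that for every placing triangulation $T$, the dual $T^\vee$ is a lifting subdivision of an oriented matroid of rank at least $r'$. Put $k=m-r'$. Then $T^\vee$ is defined by an oriented matroid of rank at most $k$ on $E\cup\{p\}$, and $k\ge1$ because $T^\vee$ is proper. For a nonface $W$ of $T$, the restriction of this oriented matroid to $W\cup\{p\}$ defines a lifting subdivision whose Alexander dual is $T|_W$. By the two facts above, no link in $T$ has reduced mod $2$ homology in degrees $\ge k-1$.

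Let $Y$ be a tope of $\M^*$. It has full support, since $\M$ has no coloops. Place $Y^-$ first, and let $\rho$ be a facet of $T|_{Y^-}$, so that $\rho$ spans $Y^-$. A positive cocircuit of $\M$ vanishing on $\rho$ would vanish on $Y^-$, and so would not be orthogonal to $Y$. Hence every ridge of $T$ containing $\rho$ lies in two facets. The link of $\rho$ thus has nonzero reduced mod $2$ homology in its top degree $r-|\rho|-1$. This degree is at most $k-2$, so
\[
|Y^-|\;\ge\;|\rho|\;\ge\; r+r'+1-m .
\]
Adding the same inequality for $-Y$ gives $r'\le\frac32m-1-r$.

If equality holds, every tope of $\M^*$ has exactly $m/2$ negative entries. For each parallel class of $\M^*$ there are two topes that differ exactly on that class. So each class has equally many elements in its two directions, and $\M$ is a Lawrence matroid polytope.
\end{proof}

\section{Dual Pairs from Products of Simplices}\label{sec5}

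We regard vertices of a product of two simplices as edges of a complete bipartite graph between rows and columns. Let $\Gamma'$ triangulate a product with $c$ rows and more than $c$ columns. For every $c$-set $B$ of columns, exactly one perfect matching $\mu_B$ between the rows and $B$ is a face of $\Gamma'$. We need two results on these matchings.

\begin{itemize}
\item For any signs $s(i,e)=\pm1$ on the edges, the map
\[
B\;\mapsto\;\operatorname{sign}(\mu_B)\prod_{(i,e)\in\mu_B}s(i,e)
\]
is the chirotope of a uniform oriented matroid of rank $c$. This is the main theorem of Celaya, Loho and Yuen \cite{CLY}.
\item For every $(c+1)$-set $J$ of columns, the union $\theta_J$ of the $\mu_B$ with $B\subset J$ is a tree in which each row has degree two. See \cite[\S3.1]{LS} and \cite[\S2]{CLY}.
\end{itemize}

If $\Gamma'$ is regular with heights $h$, then $\mu_B$ is the unique matching of least height on $B$. In that case the matrix $\bigl(s(i,e)\,t^{h(i,e)}\bigr)$ realizes the oriented matroid for small $t>0$.

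\begin{proof}[Proof of Theorem~\ref{thm3}]
Put $E=[c]\times[k]$ and $P=\Delta^{c-1}\times\Delta^{k-1}\subset\reals^c\times\reals^k$.

(1) We must show, for each $\sigma\subseteq E$, that exactly one of the following holds: $\sigma$ contains a row tope, or $E\setminus\sigma$ contains a column tope.

Suppose a row tope and a column tope are disjoint. Direct the edges of the first toward the columns and those of the second toward the rows. Every node has one outgoing edge, so there is a directed cycle, of length at least four. Its alternate edges form two disjoint faces of $\Gamma$ with the same barycenter. This is impossible.

That one alternative holds is a case of the Sperner lemma for products of simplices \cite{Freund,LT}, and we include the argument. Let $\phi:P\to\reals^c\times\reals^k$ be affine on the simplices of $\Gamma$, sending the vertex $(e_i,e_j)$ to $(e_i,0)$ if $(i,j)\in\sigma$, and to $(0,e_j)$ otherwise. Then $0\le\phi(z)\le z$ coordinatewise. Let $\lambda(z)$ be the sum of the first $c$ coordinates of $\phi(z)$, and let $u,u'$ be the barycenters of the two factors. The map
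\[
z\;\mapsto\; z-\phi(z)+\bigl(\lambda(z)\,u,\,(1-\lambda(z))\,u'\bigr)
\]
sends $P$ to itself, so it has a fixed point $z$. Take a simplex of $\Gamma$ containing $z$. If $\lambda(z)>0$, it has an element of $\sigma$ in every row. Otherwise it has an element of $E\setminus\sigma$ in every column.

\smallskip
(2) By symmetry it suffices to treat $\Krow(\Gamma)$. Let $P'$ be the product of simplices with rows $[c]$ and columns $E\cup\{p\}$. Sending the column $(i,j)$ to $j$, and $p$ to $1$, defines an affine map from $P'$ onto $P$. The preimage of a simplex of $\Gamma$ is the convex hull of the vertices lying over its vertices: given a point of $P'$, split the weight of each vertex $(i,j)$ among the columns over $j$ in proportion to their coordinates. So these preimages form a subdivision of $P'$.

Call a vertex $(i,e)$ of $P'$ \emph{diagonal} if $e\in E$ lies in row $i$. Refine each cell regularly, using height $-1$ at diagonal vertices and $0$ elsewhere, and then refine once more with generic heights. The result is a triangulation $\Gamma'$, which is regular if $\Gamma$ is \cite[\S2.3]{DRS}.

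A \emph{transversal} is a set $g\subseteq E$ with one element in each row. Let $D_g$ be the matching of diagonal edges between the rows and $g$. We claim that
\begin{equation}\label{eq:diag}
\mu_g=D_g\quad\Longleftrightarrow\quad g\text{ is a row tope}.
\end{equation}
If $D_g$ is a face of $\Gamma'$, its image $g$ is a face of $\Gamma$. If $g$ is a face of $\Gamma$, then $D_g$ lies in one cell of our subdivision of $P'$. Any convex combination of vertices giving the barycenter of $D_g$ uses only the columns in $g$, and it has height $-1$ only if it is supported on $D_g$. So $D_g$ is a lower face, which proves \eqref{eq:diag}.

Put $s(i,e)=+1$ if $(i,e)$ is diagonal or $e=p$, and $s(i,e)=-1$ otherwise. This is the sign pattern of a Leontief substitution system. Let $\N$ be the resulting oriented matroid on $E\cup\{p\}$.

Fix a set $J$ of $c+1$ columns. A forest has at most one perfect matching on any set of nodes. So $\N|_J$ is realized by the matrix with entries $s(i,e)$ on $\theta_J$ and zeros elsewhere. A sign vector $X$ with support $J$ is therefore a circuit if and only if $s(i,e)X_e=-s(i,e')X_{e'}$ for each row $i$ with neighbors $e,e'$ in $\theta_J$.

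Let $X_J$ be positive on $J\cap E$, and negative at $p$ if $p\in J$. Then $s(i,e)(X_J)_e$ is positive exactly on diagonal edges. So $X_J$ is a circuit if and only if each row has exactly one diagonal edge in $\theta_J$. By \eqref{eq:diag}, the choices of one diagonal edge of $\theta_J$ at each row correspond to the row topes in $J$. We conclude:
\begin{equation}\label{eq:circ}
X_J\text{ is a circuit of }\N\quad\Longleftrightarrow\quad J\text{ contains exactly one row tope}.
\end{equation}
For $p\in J$, this says that $\Krow(\Gamma)$ is the lifting triangulation of $\M=(\N\setminus p)^*$ defined by $\N$. If $\Gamma$ is regular, then $\N$ is realizable.

Now assume $(c,k)\ne(2,2)$ and fix $e\in E$. Some $2\times2$ subgrid avoids $e$. One of its two perfect matchings is a nonface of $\Gamma$, and it extends to a transversal avoiding $e$. On the other hand, a column of the grid avoiding $e$ is a row tope. Changing one row at a time, we find two transversals that avoid $e$ and differ in one row, exactly one of which is a tope. By \eqref{eq:circ}, their union is a positive cocircuit of $\M$. So every element of the uniform oriented matroid $\M$ lies in a facet, and $\M$ is a matroid polytope.

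\smallskip
(3) Suppose that $\Krow(\Gamma)$, or an iterated cone over it, equals $\Delta(\M,f)$. Coning changes neither the cofacets nor the minimal nonfaces. So the cocircuits of $\M$ through $f$ have $c+1$ elements. By (2), the cofacets are connected by single exchanges. Two adjacent cofacets share $c-1$ elements, and these together with $f$ span both corresponding circuits of $\M^*$. Hence the union of the cocircuits through $f$ has rank $c$ in $\M^*$. By \eqref{eq:SS} and (1), the same argument shows that the union of the circuits through $f$ has rank $k$ in $\M$.

Both unions equal the connected component of $f$, which thus has $c+k$ elements. So at most $2(c+k-1)$ elements occur in cofacets. But all $ck$ elements of $E$ do, since each column of the grid is a row tope. The inequality $ck\le2(c+k-1)$ is equivalent to $(c-2)(k-2)\le2$. The same argument applies to $\Kcol(\Gamma)$.
\end{proof}

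\section{The Size of Alexander Duals}\label{sec6}

Fix a field and integers $c,k\ge2$. A complex $K$ is \emph{bi-Cohen--Macaulay of type $(c,k)$} if $K$ and $K^\vee$ are Cohen--Macaulay, with cofacets of sizes $c$ and $k$ respectively. The complexes in Theorem~\ref{thm3} are examples with $ck$ vertices, and they are not cones. Fl{\o}ystad and Vatne \cite[Conjecture 1]{FV} conjectured that every example with more than $ck$ vertices is a cone, and proved this for $k=2$.

The conjecture fails already for Lawrence polytopes. The five lines of a pentagram define a uniform affine oriented matroid, and each line has crossing points on both sides. So $\Delta(\M,f)$ has type $(3,3)$, has ten vertices, and is not a cone. The true bound is exponentially larger than the conjectured one.

\begin{theorem}\label{thm:size}
The maximum number of vertices of a bi-Cohen--Macaulay complex of type $(c,k)$ that is not a cone is
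\[
c+k-2+\binom{c+k-2}{k-1}.
\]
\end{theorem}

\begin{proof}
Let $R$ be the Stanley--Reisner ring of such a complex, and let $F_\bullet$ be its multigraded minimal free resolution. This resolution has length $c$ and is linear \cite{ER}. So for $i\ge1$, the degrees of the basis elements of $F_i$ are sets of size $k+i-1$. The Artinian reduction of the ideal is the $k$-th power of the maximal ideal in $c$ variables. Hence $F_c$ has rank $t=\binom{c+k-2}{k-1}$. Let $\tau_1,\dots,\tau_t$ be the degrees of its basis elements.

The dual of $F_\bullet$ minimally resolves the canonical module $\omega$ \cite[\S3.3]{BH}. Therefore, for $i<c$, each basis element of $F_i$ occurs in the boundary of one of $F_{i+1}$. Every vertex lies in a minimal nonface, so the sets $\tau_j$ cover all vertices.

Join two basis elements of $F_c$ if some basis element of $F_{c-1}$ occurs in both boundaries. This graph is connected, for otherwise $\omega$ would decompose, whereas $\operatorname{End}(\omega)=R$ has no nontrivial idempotents. The degrees of joined elements share at least $c+k-2$ vertices. So there are at most $(c+k-1)+(t-1)$ vertices.

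To attain the bound, let $S$ range over subsets of $[c+k-2]$, write $x_S=\prod_{i\in S}x_i$, and take one further variable $y_S$ for each $S$ of size $k-1$. Put
\[
I\;=\;\langle\, x_S:|S|=k\,\rangle\;+\;\langle\, y_S\,x_S:|S|=k-1\,\rangle .
\]
This is a polarization of a squarefree power of the maximal ideal, in the sense studied by Lohne \cite{Lohne}. The first summand has a linear resolution, and its quotient ring has projective dimension $c-1$. Add the generators $y_Sx_S$ one at a time. The colon ideal at each step is generated by the $c-1$ variables $x_j$ with $j\notin S$. By mapping cones, $I$ has a linear resolution and its quotient ring has projective dimension at most $c$.

A set of at most $c-1$ variables that meets all generators of the first kind must equal $\{x_j:j\notin S\}$ with $|S|=k-1$. It then misses $y_Sx_S$. So $I$ has height at least $c$, and its quotient ring is Cohen--Macaulay. Every variable occurs in a minimal generator, so the complex is not a cone.
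\end{proof}

We do not know the corresponding maximum when both complexes are required to triangulate polytopes.

\end{document}
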